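\documentclass[11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\chimu}{\chi_{\mu}}
\newcommand{\chiM}{\chi_{\mathrm{M}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The measurable $2n+1$ theorem without independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{03E15; 05C15, 28A05}
\keywords{Measurable chromatic number; graphs generated by functions;
random recoloring; switching}

\begin{document}

\begin{abstract}
Pelayo G\'omez proved that a graph generated by $n$ Borel functions
has measurable chromatic number at most $2n+1$. We give a short,
self-contained proof of his theorem in its full form. The earlier
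proofs recolor one independent set at a time, and must first construct
large independent sets. We instead add one random residue modulo
$2n+1$ to all the colors on a set that need not be independent. A
telescoping sum shows that each point changes color at most $n(2n+1)$
times in expectation.
\end{abstract}

\maketitle

\section{Statement and context}

Let $n\ge1$ and let $F_0,\dots,F_{n-1}$ be Borel maps from a standard
Borel space $X$ to itself. They generate the graph $G_F$ on $X$ whose
edges are the pairs $\{x,F_i(x)\}$ with $F_i(x)\ne x$. Given a Borel
probability measure $\mu$ on $X$, we write $\chimu(G_F)$ for the least
number of colors in a coloring that is proper on the whole of $X$ and
measurable for the completion of $\mu$. The supremum of these numbers
over all $\mu$ is $\chiM(G_F)$.

If measurability is not required, $2n+1$ colors suffice, by counting
edges and compactness \cite{dBE}. Fewer may not, since the translations
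by $1,\dots,n$ generate a complete graph on $\Z_{2n+1}$. The search for
definable versions of this bound goes back to Kechris, Solecki, and
Todor\v{c}evi\'c \cite{KST}, and the versions for measure and category
form \cite[Problem~5.14]{KM}. After the quadratic bounds that come from
work of Miller \cite{Mil} and Palamourdas \cite{Pal}, Pelayo G\'omez
obtained $2n+1$ for measure \cite{PGa} and later for category
\cite{PGb}. Bernshteyn, Hou, Shinko, and Weilacher \cite{BHSW} gave a
shorter, randomized proof for measure, which is the simplest earlier
proof we know and the closest to ours. Chen \cite{Chen} adapted it to
obtain Borel $(2n+1)$-colorings when the $F_i$ are bounded-to-one.

This note gives a simpler proof of the main theorem of \cite{PGa}.

\begin{theorem}[Pelayo G\'omez]\label{thm:main}
For each Borel probability measure $\mu$ on $X$, the graph $G_F$ has a
proper coloring $X\to\Z_{2n+1}$ whose restriction to some
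forward-invariant $\mu$-conull Borel set $A$ is Borel. In particular
$\chimu(G_F)\le2n+1$, and hence
\[
   \chiM(G_F)\le2n+1 .
\]
\end{theorem}

Here \emph{forward-invariant} means that $F_i(A)\subseteq A$ for all
$i<n$.

\begin{remark}[what is simpler]
The proof in \cite{PGa} has four ingredients: a countable Borel
coloring, a random independent set built from it, an auxiliary
subinvariant measure, and a choice of new colors by Radon--Nikodym
derivatives. The proof in \cite{BHSW} removes the last two. It keeps
the first two, and trims the random independent set so that all points
belong to it with the same probability. We need none of the four. The
reason is that adding a constant to the colors on a set $C$ neither
creates nor removes a conflict inside $C$, so $C$ may contain edges.
There are also no lists of available colors, and no decay rate has to
be proved.
\end{remark}

\begin{remark}[what is borrowed]
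Repairing conflicts repeatedly and passing to a limit by
Borel--Cantelli is the plan of \cite{PGa}. The forward core in Step~2
and the extension in Step~3 are also from there, the latter in
condensed form. Working with a random coloring at each point separately,
and bringing in $\mu$ only through Fubini's theorem, is the idea of
\cite{BHSW}. Chen \cite{Chen} bounds the largest number of recolorings
in terms of itself, as we do in expectation, and Conley and Tamuz
\cite{CT} control recolorings by the decrease in monochromatic edges.
Adding a group element on one side of a cut is the classical operation
of \emph{switching} for gain graphs; see \cite{Zas}. Our contribution is
to use it in place of independent sets.
\end{remark}

\section{The proof}

Put $q=2n+1$. Let $B_0,B_1,\dots$ list a countable base for a compatible
Polish topology on $X$, with every member repeated infinitely often.
Then
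\begin{equation}\label{eq:separate}
   x\ne y\quad\Longrightarrow\quad
   x\in B_t\text{ and }y\notin B_t\text{ for infinitely many }t.
\end{equation}
Let $\Prob$ be the uniform product measure on $\Omega=\Z_q^{\N}$. For
$\omega\in\Omega$ define maps $c_t\colon X\to\Z_q$ and sets
$C_t\subseteq X$ by $c_0\equiv0$ and
\begin{align*}
 C_t&=\bigl\{x\in B_t:\ \exists i<n\
       [F_i(x)\notin B_t\text{ and }c_t(F_i(x))=c_t(x)]\bigr\},\\
 c_{t+1}&=c_t+\omega_t\mathbf 1_{C_t}.
\end{align*}
By induction, $c_t$ and $C_t$ are Borel and depend only on
$(\omega_0,\dots,\omega_{t-1})$. This tuple has finitely many possible
values, so they are also jointly Borel in $(\omega,x)$.

\begin{lemma}[expected number of moves]\label{lem:moves}
$\sum_{t\ge0}\Prob(x\in C_t)\le nq$ for every $x\in X$.
\end{lemma}

\begin{proof}
Fix $N\in\N$ and put
\[
   s=\sup_{x\in X}\sum_{t<N}\Prob(x\in C_t)\le N .
\]
It suffices to show that $s\le nq$. Given $x\in X$ and $i<n$, let
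$M_t^i$ be the event that $c_t(x)=c_t(F_i(x))$, and let $D_t^i$ be the
event that $C_t$ contains one of $x$ and $F_i(x)$ but not the other.

Outside $D_t^i$, step $t$ leaves the difference between the colors of
$x$ and $F_i(x)$ unchanged. On $D_t^i$ it adds $\pm\omega_t$ to this
difference, so, given $\omega_0,\dots,\omega_{t-1}$, exactly one of the
$q$ values of $\omega_t$ makes the new difference zero. Therefore
\[
   \Prob(M_{t+1}^i)
   =\Prob(M_t^i)-\Prob(M_t^i\cap D_t^i)+\frac1q\,\Prob(D_t^i).
\]
Summing over $t<N$ and using
$\Prob(D_t^i)\le\Prob(x\in C_t)+\Prob(F_i(x)\in C_t)$, we get
\begin{equation}\label{eq:telescope}
   \sum_{t<N}\Prob(M_t^i\cap D_t^i)
   =\Prob(M_0^i)-\Prob(M_N^i)+\frac1q\sum_{t<N}\Prob(D_t^i)
   \le1+\frac{2s}q .
\end{equation}
If $x\in C_t$, then some $F_i(x)$ has the same $c_t$-color as $x$ and
lies outside $B_t\supseteq C_t$, so $M_t^i\cap D_t^i$ occurs for that
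$i$. Adding \eqref{eq:telescope} over $i<n$ and taking the supremum
over $x$ thus gives
\[
   s\le n+\frac{2n}{q}\,s .
\]
Since $s$ is finite and $q-2n=1$, this says that $s\le nq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the limit coloring.}
For $\omega\in\Omega$, let $S_\omega$ be the Borel set of points that
belong to only finitely many $C_t$. At each such point $c_t$ is
eventually constant, so $c^\omega=\lim_tc_t$ is a Borel map on
$S_\omega$. It is proper there. Indeed, suppose that $x$ and
$y=F_i(x)\ne x$ lie in $S_\omega$ and have the same limit color. Then
$c_t(x)=c_t(y)$ for all large $t$, and \eqref{eq:separate} puts $x$ in
infinitely many $C_t$, a contradiction.

\emph{Step 2: a conull forward core.}
Let $A_\omega\subseteq S_\omega$ be the set of $x$ such that
$f(x)\in S_\omega$ for every finite composition $f$ of the $F_i$, the
identity included. This set is forward-invariant, and the relation
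$x\in A_\omega$ is Borel in $(\omega,x)$. Fix $x$. By
Lemma~\ref{lem:moves} and Borel--Cantelli, each of the countably many
points $f(x)$ lies in $S_\omega$ almost surely, so $x\in A_\omega$ almost
surely. By Fubini's theorem there is an $\omega$ with
$\mu(A_\omega)=1$. Put $A=A_\omega$ and $c=c^\omega\restriction A$.

\emph{Step 3: extension over the null set.}
For finite $T\subseteq X\setminus A$, let $K_T$ be the set of maps
$X\to\Z_q$ that extend $c$ and are proper on $A\cup T$. It is closed in
the compact space $\Z_q^X$, being defined by conditions on one or two
coordinates each. We show by induction on $|T|$ that it is nonempty.
Step~1 covers $T=\varnothing$, so let $T\ne\varnothing$. As $A$ is
forward-invariant, every edge of $G_F\restriction(A\cup T)$ that meets
$T$ has the form $\{x,F_i(x)\}$ with $x\in T$. There are at most $n|T|$
such edges, so some $z\in T$ has at most $2n$ neighbors in $A\cup T$.
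Take a member of $K_{T\setminus\{z\}}$ and give $z$ a color that none of
these neighbors has. The result lies in $K_T$.

Since $K_T\cap K_{T'}\supseteq K_{T\cup T'}$, compactness gives a map
lying in every $K_T$. This map is proper on all of $X$. It agrees with
the Borel map $c$ on the conull set $A$, and so is $\mu$-measurable.
\end{proof}

\begin{remark}
The measure $\mu$ plays no part before Step~2, so the argument also
yields the randomized statement \cite[Theorem~7]{BHSW}. Extend
$c^\omega$ by $0$ outside $S_\omega$. Then
$(\omega,x)\mapsto c^\omega(x)$ is Borel, and the two ends of any given
edge almost surely lie in $S_\omega$, where they receive different
colors. The proofs in \cite{PGa,BHSW} show in addition that conflicts
die out exponentially fast along their recoloring sequences. We claim
no such rate for ours, and the theorem does not require one.
\end{remark}

\end{document}
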